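\documentclass[twocolumn,aps,pra]{revtex4-2}
\usepackage{amsmath,bm}

\def\br{{\bf r}}
\def\bp{{\bf p}}
\def\bv{{\bf v}}
\def\bn{{\bf n}}
\def\bxi{{\bm\xi}}
\def\kT{k_{\rm B}T}
\def\ve{\varepsilon}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cK{{\cal K}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Damped collective modes of a trapped condensate interacting with a
dynamic thermal cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the collisional damping of the low-lying modes of a harmonically
trapped condensate without holding the thermal cloud static. In the frame of
the condensate, the cloud is driven only by the strain of the mode. At
temperatures well below the chemical potential $\mu$, it forms a thin layer
that rides on the moving surface, and the term responsible for the static
damping cancels. We reduce the remaining damping, for any low-lying mode and
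any ratio of collision rate to mode frequency, to a surface integral containing
two universal functions. The calculation covers both Hartree-Fock and
Bogoliubov thermal excitations. In the collisionless region the collisional
damping is proportional to $T^5$, whereas a static cloud gives $T^3$. Its
dependence on the mode is found in closed form. With the Hartree-Fock spectrum
in a spherical trap, the breathing, dipole and quadrupole rates are
$0.04(\kT/\mu)^2$, $0$ and $1.1(\kT/\mu)^2$ times their static values.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we work out how the motion of the thermal cloud changes the
collisional damping of a trapped condensate. The collisions in question
transfer atoms between the two components, and are described by the $C_{12}$
term in the kinetic theory of Zaremba, Nikuni and Griffin (ZNG)~\cite{ZNG}.
Williams and Griffin obtained this damping for a static cloud, first in the
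Thomas-Fermi (TF) approximation~\cite{WG1} and then from a set of damped
Bogoliubov equations~\cite{WG2}. The two calculations agree except close to
the transition. They give similar rates for the breathing, dipole and
quadrupole modes, and it was expected that a dynamic cloud would lead to much
the same collisional damping. We find that at low temperatures it changes both
the temperature dependence and the mode dependence.

Later work has included the dynamics of the cloud in several ways. Variational
and moment methods~\cite{AlKhawaja,Nikuni} keep a few of its collective
coordinates. At lowest order, the condensate damping found in
Ref.~\cite{Nikuni} is again that of a static cloud. Jackson and
Zaremba~\cite{JZ} solved the full ZNG equations numerically and compared the
two treatments for the breathing mode. In their examples Landau damping
dominated, and they judged the static approximation to be a useful qualitative
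guide to $C_{12}$ collisions. Analytic results also exist when the cloud is
hydrodynamic~\cite{FMS,NG}. Landau and Beliaev damping, for which collisions in
the cloud are not needed, have been studied both in
traps~\cite{FSW,Giorgini,JZ2} and in uniform gases~\cite{PS,DP}. We are not
aware of an analytic solution for the $C_{12}$ damping in a trap in which the
distribution function of the cloud is left unrestricted.

We give such a solution here. We first derive an expression for the total
damping, Eq.~(\ref{gamma}), in which the mode drives the cloud only through its
strain tensor. This step does not require low temperatures, and it leaves the
Kohn mode undamped. We then solve the kinetic equation for $\kT\ll\mu$, where
the thermal excitations are concentrated near the surface of the
condensate~\cite{GPS,Dalfovo}. The result, Eq.~(\ref{main}), applies to all
low-lying modes of any harmonic trap, from the collisionless to the
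collision-dominated region of this surface layer. Since the Hartree-Fock (HF)
spectrum used in Refs.~\cite{ZNG,WG1,WG2} is not quantitatively reliable at
these temperatures, we treat the Bogoliubov spectrum alongside it. The two
spectra give the same power laws and the same geometric factors.

\section{Kinetic equations in the frame of the condensate}

We consider a large condensate in the potential
$U_{\rm ext}=\frac12m\sum_i\omega_i^2r_i^2$, with interaction parameter
$g=4\pi\hbar^2a/m$. The phase $\theta$ of the order parameter defines the
velocity $\bv=\hbar\nabla\theta/m$, the energy
$\ve_c=-\hbar\partial_t\theta$ of a condensate atom, and the quantity
\begin{equation}
w(\br,t)=\ve_c-U_{\rm ext}-\tfrac12mv^2 .
\end{equation}
In the TF approximation, $w=gn_c+2g\tilde n$ inside the condensate, where $n_c$
and $\tilde n$ are the densities of the two components. In equilibrium
$w=w_0=\mu-U_{\rm ext}$. Outside the condensate, $\theta$ is only a choice of
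gauge. We continue it smoothly into this region, where $w$ is negative.

We write the laboratory momentum of a thermal atom as $\bp+m\bv$. This is a
canonical transformation generated by $\hbar\theta$, and it subtracts $\ve_c$
from the Hamiltonian. The HF energy of the ZNG theory then becomes
$K+\bp\cdot\bv+2g(n_c+\tilde n)-w$, with $K=p^2/2m$. We treat the cloud as a
weak perturbation. In this energy we therefore drop $g\tilde n$ and set
$gn_c=w_+\equiv\max(w,0)$, which gives
\begin{equation}
H=\ve(K,w)+\bp\cdot\bv,\qquad \ve=K+|w| .
\label{HF}
\end{equation}
For Bogoliubov quasiparticles~\cite{KD,ITG}, $H$ has the same form with
\begin{equation}
\ve=\begin{cases}\sqrt{K^2+2Kw}, & w>0,\\ K-w, & w<0.\end{cases}
\label{Bog}
\end{equation}
Both spectra are homogeneous of degree one,
\begin{equation}
\ve=K\ve_K+w\ve_w ,
\label{euler}
\end{equation}
where the subscripts denote partial derivatives.

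The distribution function $f(\bp,\br,t)$ obeys
\begin{equation}
\partial_tf+\{f,H\}=C_{12}[f],
\label{kin}
\end{equation}
where $\{A,B\}=\nabla A\cdot\nabla_\bp B-\nabla_\bp A\cdot\nabla B$. The
collision integral describes the process $1\leftrightarrow2+3$, with
$\bp_1=\bp_2+\bp_3$ and $\ve_1=\ve_2+\ve_3$ (see Appendix~\ref{appA}). At low
temperatures, the $C_{22}$ collisions between thermal atoms give corrections of
relative order $g\tilde n/\kT\sim a/\Lambda$, where
$\Lambda=(2\pi\hbar^2/m\kT)^{1/2}$. This is the same order as the term dropped
in Eq.~(\ref{HF}), and we omit them.

The equations are closed by conservation of the total number of atoms,
\begin{gather}
\partial_tn+\nabla\cdot(n\bv+{\bf j})=0,
\label{cont}\\
n=\frac{w_+}{g}-\int\!\frac{d\bp\,\ve_wf}{(2\pi\hbar)^3},\qquad
{\bf j}=\int\!\frac{d\bp}{(2\pi\hbar)^3}\frac{\bp}{m}f .
\nonumber
\end{gather}
For the HF spectrum, this expression for $n$ is $n_c+\tilde n$ on both sides of
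the surface, to first order in $\tilde n$. Equations~(\ref{kin}) and
(\ref{cont}) have the form familiar from Khalatnikov's kinetic theory of
superfluids~\cite{Khalatnikov}. They include the dynamic mean-field coupling as
well as the exchange of atoms.

\section{Collective modes with damping}

At $T=0$, Eq.~(\ref{cont}) gives the Stringari modes~\cite{Stringari}. We
describe a mode of frequency $\omega$ by its displacement $\bxi=\nabla\chi$,
with $\bv=\partial_t\bxi$ and a factor $e^{-i\omega t}$ understood. Then
\begin{equation}
\delta w=m\omega^2\chi=-\nabla\cdot(w_0\nabla\chi).
\label{mode}
\end{equation}
We take $\chi$ to be real. In a harmonic trap it is a polynomial~\cite{Ohberg},
and we use the same polynomial to continue $\theta$.
Equation~(\ref{mode}) then holds in all of space. The strain tensor and the
inertia of the mode are
\begin{equation}
e_{ij}=\partial_i\partial_j\chi,\qquad M=m\int d\br\,n_{c0}\,\xi^2 .
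\end{equation}

We write the distribution function, without loss of generality, as
\begin{equation}
f=f^0\big(\ve(K,w)-\phi\big),\qquad f^0(\ve)=\frac1{e^{\beta\ve}-1},
\end{equation}
with $\beta=1/\kT$. The function $\phi(\bp,\br,t)$ measures the departure from
a Bose distribution that moves with the condensate. We use the scalar product
\begin{equation}
(A,B)=\beta\int\frac{d\br\,d\bp}{(2\pi\hbar)^3}f^0(1+f^0)A^*B .
\label{product}
\end{equation}
The streaming operator $\cL A=\{A,\ve(K,w_0)\}$ is then anti-Hermitian. The
linearized collision operator $C$ is Hermitian and non-negative,
\begin{equation}
(A,CB)=\beta\int d\br\int dW\,\Delta A^*\,\Delta B .
\label{Cform}
\end{equation}
Here $\Delta A=A(\bp_1)-A(\bp_2)-A(\bp_3)$, and $dW$ is the equilibrium
collision rate per unit volume, given in Eq.~(\ref{dW}).

To first order in the amplitude, Eq.~(\ref{kin}) reads
\begin{align}
(\partial_t+\cL+C)\phi&=\partial_t\ve+\{\ve,\bp\cdot\bv\}\nonumber\\
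&=\ve_w(\partial_t\delta w+\bv\cdot\nabla w_0)
-\ve_K\frac{p_ip_j}{m}\partial_jv_i .
\label{lin0}
\end{align}
By Eq.~(\ref{mode}), the bracket multiplying $\ve_w$ equals
$-w_0\nabla\cdot\bv$. The velocity itself has dropped out, leaving only its
gradients, and we obtain
\begin{gather}
(-i\omega+\cL+C)\phi=-i\omega S,
\label{lin}\\
S=-\ve_K\,e_{ij}\frac{p_ip_j}{m}-w_0\ve_w\,\tr e .
\label{S}
\end{gather}
In Appendix~\ref{appB}, we show from Eq.~(\ref{cont}) that the amplitude of the
mode decays at the rate
\begin{equation}
\gamma=\frac{(\phi,C\phi)}{2\omega^2M}
=\frac1{2M}\,{\rm Re}\,\big(S,[-i\omega+\cL+C]^{-1}S\big).
\label{gamma}
\end{equation}
This is the total damping. The Landau damping is its limit as $C\to0^+$. We
have assumed only that the cloud perturbs the mode weakly, which excludes a
resonance with a collective mode of the cloud. For degenerate modes, $\chi$
should be chosen to diagonalize the perturbation; in our examples symmetry
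ensures this. The dipole mode has $e_{ij}=0$ and is undamped, as the Kohn
theorem requires.

The static approximation is recovered if we do not solve Eq.~(\ref{lin}), but
take a Bose distribution at rest with the unperturbed chemical potential. This
corresponds to $\phi=-\delta w-\bp\cdot\bv$, and hence to
$\Delta\phi=\delta w$. For the HF spectrum $\int dW=n_{c0}/\tau_{12}^0$, in the
notation of Ref.~\cite{WG2}, and Eq.~(\ref{mode}) gives
$\omega^2M=\int_{w_0>0}d\br\,\delta w^2/g$. The first form in
Eq.~(\ref{gamma}) becomes
\begin{equation}
\gamma_{\rm st}=\frac12\,
\frac{\int d\br\,\delta w^2\,\beta gn_{c0}/\tau_{12}^0}
{\int_{w_0>0}d\br\,\delta w^2},
\label{static}
\end{equation}
which is the TF result of Refs.~\cite{WG1,WG2}. For a low mode other than the
dipole, $\delta w$ is of order $\mu$ times the strain. In contrast, $S$ is of
order $\ve$ times the strain. The two descriptions must therefore differ
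greatly when $\kT\ll\mu$.

\section{The thermal surface layer}
\label{layer}

Let $h$ be the height above the equilibrium surface, $\bn$ the outward normal,
and $F=|\nabla U_{\rm ext}|$ on the surface, so that $w_0\simeq-Fh$. We work in
the range
\begin{equation}
E_s\equiv(\hbar^2F^2/2m)^{1/3}\ll\kT\ll\mu,\qquad a\ll\Lambda .
\label{window}
\end{equation}
The first inequality allows a semiclassical description of the excitations
near the surface. We expand in $\lambda=(\kT/\mu)^{1/2}$, keeping fixed the
mode, the anisotropy of the trap, and the ratio of the collision rate to
$\omega$.

The cloud occupies a layer of thickness $\kT/F\sim\lambda^2R$, where $R$ is the
radius of the condensate. An excitation bounces rapidly across this layer and
drifts slowly along it~\cite{Fliesser}. The bounce frequency is
$F/\sqrt{m\kT}\sim\omega/\lambda$. We therefore split off the normal motion in
the linear potential,
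\begin{equation}
\cL=\cL_n+\cL',\qquad
\cL_n=\frac{\partial\ve}{\partial p_n}\frac{\partial}{\partial h}
-\frac{\partial\ve}{\partial h}\frac{\partial}{\partial p_n}.
\end{equation}
The remainder $\cL'$ contains the tangential streaming, the centrifugal force
and the variation of the force $F$. Each of these has a rate of order
$\sqrt{\kT/m}/R\sim\lambda\omega$. The strain may be evaluated at $h=0$, with a
relative error of order $\lambda^2$.

We now use the bounce averaging familiar from plasma
kinetics~\cite{Helander}, writing $\phi=\phi_0+\phi_1+\cdots$ with $\phi_1$ of
order $\lambda$. The first two orders of Eq.~(\ref{lin}) are
\begin{equation}
\cL_n\phi_0=0,\qquad \cL_n\phi_1+(-i\omega+C)\phi_0=-i\omega S .
\end{equation}
The first equation says that, at each point of the surface, $\phi_0$ depends
only on $\ve$ and the tangential momentum $\bp_\parallel$. Averaging the second
over one bounce removes $\phi_1$ and leaves
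\begin{equation}
(-i\omega+\overline C)\phi_0=-i\omega\overline S .
\label{avg}
\end{equation}
By Liouville's theorem, this average is an orthogonal projection for the
product (\ref{product}). Thus $\overline C$ is given by Eq.~(\ref{Cform}),
restricted to functions of $\ve$ and $\bp_\parallel$.

The average of $S$ can be found for both spectra at once. We define
\begin{equation}
\kappa=p_\parallel^2/2m,\qquad b=\kappa\,\overline{\ve_K} .
\label{b}
\end{equation}
Since $d(hp_n)/dt$ averages to zero, we have
$\overline{\ve_Kp_n^2/m}=\overline{w_0\ve_w}$. Together with
Eq.~(\ref{euler}), this gives
\begin{equation}
\overline{\ve_Kp_n^2/m}=\overline{w_0\ve_w}=\tfrac23(\ve-b).
\label{virial}
\end{equation}
The terms in $S$ that are odd in $p_n$ average to zero. We denote the normal
component of the strain by $e_{nn}$, the trace of its tangential block by
$e_s$, and the traceless part of that block by $\hat e$. If $\psi$ is the angle
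between $\bp_\parallel$ and the principal axis of $\hat e$ with positive
eigenvalue, then
\begin{equation}
\overline S=-\tfrac23(2e_{nn}+e_s)(\ve-b)-e_sb-\sqrt2\,\eta\,b\cos2\psi ,
\end{equation}
where $\eta^2=\tr\hat e^2$. It is useful to rearrange this as
\begin{gather}
\overline S=-\tfrac45(\tr e)\,\ve-\sigma s_0-\eta s_2,\qquad
\sigma=e_s-4e_{nn},
\label{Sbar}\\
s_0=\tfrac13\big(b-\tfrac25\ve\big),\qquad s_2=\sqrt2\,b\cos2\psi .
\nonumber
\end{gather}
The functions $\ve$, $s_0$ and $s_2$ are mutually orthogonal
(Appendix~\ref{appC}).

The first term in Eq.~(\ref{Sbar}) is conserved in collisions and produces no
damping. It describes a temperature oscillation $\delta T/T=-\frac45\tr e$. We
can check this coefficient independently. The entropy of a patch of the layer
is proportional to $T^{5/2}$ times its area, divided by $F$. The area changes
by the fraction $e_s$ and $F$ by the fraction $-(2e_{nn}+e_s)$, so constant
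entropy requires the same $\delta T$. The other two terms describe a
dilatational and a shear distortion of the momentum distribution. Their
relaxation dissipates energy, as in the Akhiezer damping of sound in
solids~\cite{Akhiezer}.

To remove the parameters from Eq.~(\ref{avg}), we write
$d\br=d\Sigma\,dw/F$, where $d\Sigma$ is the element of area. We measure the
energies of the excitations in units of $\kT$ and set
$\bp=\sqrt{2m\kT}\,{\bf q}$. The product (\ref{product}) of two energies then
becomes
\begin{gather}
(A,B)=\frac{(\kT)^2}{\Lambda^3}\oint\frac{d\Sigma}{F}\,[A,B],
\label{scaled}\\
[A,B]=\pi^{-3/2}\!\int_{-\infty}^{\infty}\! dw\int d{\bf q}\,f^0(1+f^0)A^*B .
\nonumber
\end{gather}
Using Eq.~(\ref{dW2}) in the same way, we find $\overline C=\hat C/\tau_s$,
with
\begin{gather}
\frac1{\tau_s}=8\,\frac a\Lambda\,\frac{\kT}{\hbar},
\label{tau}\\
[A,\hat CB]=\int_0^\infty\! w\,dw\int d\ve_2\,d\ve_3\,
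\cK\,\cN\,\langle\Delta A^*\Delta B\rangle .
\label{Chat}
\end{gather}
Here $\cN=(1+f_1^0)f_2^0f_3^0$, the kernel $\cK$ is given in
Appendix~\ref{appA}, and the brackets denote an average over the orientations
of the triangle $\bp_1=\bp_2+\bp_3$. The force $F$ has canceled between the two
forms. The operator $\hat C$ is therefore the same at every point of the
surface, and contains no parameters.

Since $\hat C$ commutes with rotations about $\bn$, it does not couple $s_0$ to
$s_2$. Substituting the solution of Eq.~(\ref{avg}) into Eq.~(\ref{gamma}), we
arrive at our main result,
\begin{equation}
\gamma=\frac{(\kT)^2}{2\omega M\Lambda^3}\oint\frac{d\Sigma}{F}
\Big[\sigma^2G_0(\omega\tau_s)+\eta^2G_2(\omega\tau_s)\Big],
\label{main}
\end{equation}
where
\begin{equation}
G_j(x)=\Big[s_j,\frac{x\hat C}{x^2+\hat C^2}\,s_j\Big],\qquad j=0,2 .
\label{G}
\end{equation}
The trap and the mode enter only through the $T=0$ frequency and displacement
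field. The two functions $G_j$ are universal, once the spectrum has been
chosen. They play the role of frequency-dependent dilatational and shear
viscosities of an interface~\cite{Scriven}. The dilatation appears in the
combination $e_s-4e_{nn}$ because the strain also changes the thickness of the
layer.

Equation~(\ref{main}) is the leading term of an asymptotic expansion, and we
have not derived rigorous bounds on the remainder. Its size can be estimated as
follows. The reversal $\bp\to-\bp$ changes the sign of $\cL$ but leaves $S$ and
$C$ unchanged. Hence Eq.~(\ref{gamma}) is even in $\cL$, and the expansion
within the layer has no term of relative order $\lambda$. For the HF spectrum,
only exponentially rare atoms leave the layer, and the first correction is of
order $\kT/\mu$. For the Bogoliubov spectrum, a fraction of order $\lambda$ of
the excitations are phonons that cross the bulk (Appendix~\ref{appC}). Since
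$S$ is also of order $\ve$ times the strain on their orbits, we estimate that
they change $\gamma$ by a relative amount of order $\lambda$ at fixed
$\omega\tau_s$. These orbits carry the Landau resonances, which we do not
calculate. When $\omega\tau_s$ is as large as $1/\lambda$, their contribution
has to be added to the collisional damping (\ref{main}).

\section{Explicit results}

\subsection{Dependence on the collision rate}

Two moments control the functions $G_j$,
\begin{equation}
D_j=[s_j,s_j],\qquad c_j=[s_j,\hat Cs_j].
\end{equation}
The spectral theorem gives
\begin{equation}
G_j(x)=D_j\int dP_j(c)\,\frac{xc}{x^2+c^2},
\label{spectral}
\end{equation}
where $P_j$ is a probability measure on $c\ge0$ with mean $\bar c_j=c_j/D_j$.
It follows that $G_j$ vanishes as $x\to0$, and that $xG_j(x)$ increases
monotonically to $c_j$ as $x\to\infty$. We also have the bounds
\begin{equation}
G_j(x)\le\begin{cases}D_j/2, & x\le\bar c_j,\\[2pt]
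c_jx/(x^2+\bar c_j^{\,2}), & x\ge\bar c_j .\end{cases}
\label{bound}
\end{equation}
The first holds because the integrand in Eq.~(\ref{spectral}) is at most $1/2$.
For the second, we note that the integrand is concave for $c<\sqrt3x$ and
decreasing for $c>x$. If $\bar c_j\le x$, it thus lies everywhere below its
tangent at $\bar c_j$, and we integrate this tangent with respect to $P_j$.

For the HF spectrum, the calculations in Appendices~\ref{appC} and \ref{appD}
give
\begin{gather}
D_0=\tfrac2{15}\zeta(\tfrac72)\simeq0.150,\qquad
D_2=4\zeta(\tfrac72)\simeq4.51,
\label{D}\\
c_0=\frac{8I_1+21I_2}{1620}\simeq0.019,\quad
c_2=\frac{8I_1+I_2}{30}\simeq0.55 ,
\label{c}
\end{gather}
where the $I_k$ are the double integrals in Eq.~(\ref{I}). Both mean rates
$\bar c_j$ are close to $1/8$, so the layer relaxes at a mean rate of about
$(a/\Lambda)\kT/\hbar$. For the Bogoliubov spectrum, $D_0\simeq0.14$ and
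$D_2\simeq7.6$. In this case we show in Appendix~\ref{appD} that $c_0$ and
$c_2$ are finite and positive, but we have not evaluated them.

In the collisionless region $\omega\tau_s\gg1$, Eq.~(\ref{main}) becomes
\begin{equation}
\gamma=\frac{(\kT)^2}{2\omega^2\tau_sM\Lambda^3}\oint\frac{d\Sigma}{F}
\big(c_0\sigma^2+c_2\eta^2\big)\;\propto\;T^5 .
\label{T5}
\end{equation}
By Eq.~(\ref{bound}), this is also an upper bound on Eq.~(\ref{main}) at every
collision rate. At the same temperatures, the static HF result (\ref{static})
reduces to
\begin{equation}
\gamma_{\rm st}=\frac{I_0}{4\omega^2\tau_sM\Lambda^3}
\oint\frac{d\Sigma}{F}\,\delta w^2\;\propto\;T^3 ,
\label{T3}
\end{equation}
with $I_0\simeq0.95$. On the surface, $\delta w=F\,\bxi\cdot\bn$. The static
rate thus depends on how far the surface moves, while the dynamic rate depends
on how much it is deformed.

\subsection{Spherical trap}

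For a trap of frequency $\omega_0$, we use the radius $R$ as the unit of
length. The modes are~\cite{Stringari}
\begin{gather}
\chi=r^lP_n^{(0,l+1/2)}(2r^2-1)\,Y_{lm},\nonumber\\
\nu\equiv\omega^2/\omega_0^2=2n^2+2nl+3n+l ,
\end{gather}
with real spherical harmonics $Y_{lm}$. The Jacobi polynomial equals one at
$r=1$, and $\int_{r<1}d\br\,\chi^2=1/(4n+2l+3)$. Equation~(\ref{mode}) takes
the form
\begin{equation}
\nu\chi=r\partial_r\chi-\tfrac12(1-r^2)\nabla^2\chi .
\end{equation}
We evaluate this equation and its radial derivative at $r=1$. With $L=l(l+1)$,
this gives $\partial_r\chi=\nu Y_{lm}$ and
\begin{equation}
e_{nn}=\tfrac12(\nu^2-3\nu+L)Y_{lm},\qquad e_s=(2\nu-L)Y_{lm}.
\end{equation}
Hence $\sigma=-QY_{lm}$, where
\begin{equation}
Q=2\nu^2-8\nu+3L .
\end{equation}
The shear $\hat e$ is the traceless part of the Hessian of $Y_{lm}$ on the
sphere. The squared Hessian integrates to $L^2-L$ and its squared trace to
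$L^2$, so that $\int d\Omega\,\eta^2=\frac12L(L-2)$.

We substitute these results into Eq.~(\ref{main}), using $F=2\mu/R$,
$M=(m^2\omega^2/g)\int\chi^2d\br$ and $g/\Lambda^3=2\kT a/\Lambda$. For all $n$
and $l$, we find
\begin{align}
\frac{\gamma_{nl}}{\omega}={}&\frac a\Lambda\Big(\frac{\kT}{\mu}\Big)^3
\frac{4n+2l+3}{8\nu^2}\nonumber\\
&\times\Big[Q^2G_0(\omega\tau_s)+\tfrac12L(L-2)G_2(\omega\tau_s)\Big].
\label{sphere}
\end{align}
In terms of $\gamma_*=(a/\Lambda)^2\kT/\hbar$, the collisionless limit and the
static result are
\begin{align}
\gamma_{nl}&=\gamma_*\Big(\frac{\kT}{\mu}\Big)^3\frac{4n+2l+3}{\nu^2}
\Big[c_0Q^2+\frac{c_2}2L(L-2)\Big],
\label{sphere5}\\
\gamma_{{\rm st},nl}&=2I_0\,\gamma_*\,\frac{\kT}{\mu}\,(4n+2l+3).
\label{sphere3}
\end{align}
The factor $4n+2l+3$ reflects the weight of the mode at the surface. It also
appears in the high-temperature hydrodynamic damping of Ref.~\cite{FMS}. For
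the HF spectrum, the ratio of the two rates is
\begin{equation}
\frac{\gamma_{nl}}{\gamma_{{\rm st},nl}}\simeq\Big(\frac{\kT}{\mu}\Big)^2
\frac{0.010\,Q^2+0.144\,L(L-2)}{\nu^2}.
\label{ratio}
\end{equation}

\begin{table}
\caption{Collisional damping in a spherical trap for $\omega\tau_s\gg1$ and the
HF spectrum. The static rate is in units of $\gamma_*\kT/\mu$, and the dynamic
rate is in units of $\gamma_*(\kT/\mu)^3$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Mode & $(n,l)$ & $\nu$ & $Q$ & Static & Dynamic\\
\hline
Dipole & $(0,1)$ & 1 & 0 & 9.5 & 0\\
Quadrupole & $(0,2)$ & 2 & 10 & 13 & 15\\
Octupole & $(0,3)$ & 3 & 30 & 17 & 50\\
Breathing & $(1,0)$ & 5 & 10 & 13 & 0.53\\
\end{tabular}
\end{ruledtabular}
\end{table}

The lowest modes are listed in Table~\ref{tab1}. For the dipole mode, $Q$ and
$L-2$ both vanish, which provides a check on the algebra. A static cloud damps
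the breathing and quadrupole modes equally. A dynamic cloud damps the
quadrupole mode about 28 times more strongly, because the breathing mode does
not shear the layer. For $l\gg1$, the slow tangential motion assumed in
Sec.~\ref{layer} requires $l\kT\ll\mu$.

For the parameters of Ref.~\cite{WG2} ($2\times10^6$ atoms of $^{87}$Rb in a
10~Hz trap), we have $\mu\simeq38\hbar\omega_0$ and
$E_s\simeq3.4\hbar\omega_0$. At $\kT=10\hbar\omega_0$ the layer is
collisionless, and Eq.~(\ref{ratio}) gives about $0.003$ for the breathing mode
and $0.08$ for the quadrupole mode. The inequalities (\ref{window}) are only
moderately satisfied here, so these numbers are indicative. The window widens
as $(\mu/\hbar\omega_0)^{2/3}$ in larger condensates.

\subsection{Anisotropic traps}

The breathing, quadrupole and scissors modes of any harmonic trap have a
uniform strain, $\xi_i=e_{ij}r_j$. We label the points of the surface by
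$r_i=R_iu_i$, where ${\bf u}$ is a unit vector and
$R_i^2=2\mu/m\omega_i^2$. Then $d\Sigma/F=R_xR_yR_z\,d\Omega_u/2\mu$ and
$n_i\propto\omega_iu_i$. The inertia is
\begin{equation}
M=\frac{16\pi}{105}R_xR_yR_z\frac{\mu^2}{g}\sum_{ij}\frac{e_{ij}^2}{\omega_j^2},
\end{equation}
and Eq.~(\ref{main}) reduces to
\begin{equation}
\frac\gamma\omega=\frac{105}{8}\frac a\Lambda\Big(\frac{\kT}{\mu}\Big)^3
\frac{\langle\sigma^2\rangle_uG_0+\langle\eta^2\rangle_uG_2}
{\omega^2\sum_{ij}e_{ij}^2/\omega_j^2}.
\label{aniso}
\end{equation}
The averages are over the direction of ${\bf u}$, with
$e_{nn}=\bn\cdot e\bn$ and
\begin{gather}
\sigma=\tr e-5e_{nn},\nonumber\\
\eta^2=\tr e^2-2|e\bn|^2+e_{nn}^2-\tfrac12(\tr e-e_{nn})^2 .
\end{gather}

As an example, the $m=2$ mode of an axially symmetric trap has
$e={\rm diag}(1,-1,0)$ and $\omega=\sqrt2\,\omega_\perp$. We obtain
\begin{align}
\frac\gamma\omega={}&\frac{105}{32}\frac a\Lambda\Big(\frac{\kT}{\mu}\Big)^3
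\nonumber\\
&\times\Big[\tfrac{25}2X_2G_0+\big(2-2X_1+\tfrac14X_2\big)G_2\Big],
\end{align}
where
\begin{equation}
X_k=\int_0^1du\Big[\frac{1-u^2}{1-u^2+(\omega_z/\omega_\perp)^2u^2}\Big]^k .
\end{equation}
In a spherical trap $X_1=2/3$ and $X_2=8/15$, and we recover
Eq.~(\ref{sphere}) with $n=0$ and $l=2$.

\section{Discussion and Outlook}

To summarize, we have removed the static approximation of
Refs.~\cite{WG1,WG2} and solved for the response of the thermal cloud at
$\kT\ll\mu$. The cloud then lies in a narrow valley of the mean-field
potential, and crosses this valley many times during one oscillation of the
condensate. When the surface moves, the cloud moves with it, and its local
chemical potential follows that of the condensate. The imbalance $\delta w$
that drives the static damping never builds up. What remains is the relaxation
of a strained layer, given by Eq.~(\ref{main}). For a fixed mode, it is smaller
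than the static result by a factor of order $(\kT/\mu)^2$ or less.

The cancellation follows from the form of the source (\ref{S}), and does not
depend on the details of the collision integral. The geometric factors
$\sigma^2$ and $\eta^2$ require in addition only the homogeneity property
(\ref{euler}) and symmetry about the normal. This is why they are common to the
two spectra. In the collisionless region, the collisional damping of all the
low modes of all harmonic traps is fixed by the two numbers $c_0$ and $c_2$.

Our explicit results do not extend to $\kT\gtrsim\mu$, where most measurements
of damping have been made. There Eq.~(\ref{gamma}) still applies if the
coupling is weak (with $C_{22}$ included in $C$), but the bounce average does
not. The rates we find at low temperatures are small. Their most direct test
would be a simulation of the kind in Ref.~\cite{JZ}, carried out for a larger
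and colder condensate. The $T^5$ law and the large ratio of the quadrupole and
breathing rates both distinguish clearly between a static and a dynamic cloud.
It would also be useful to compute the full functions $G_0$ and $G_2$, which
needs to be done only once for each spectrum.

\appendix

\section{Collision integrals}
\label{appA}

The equilibrium rate per unit volume of the process $2+3\to1$
is~\cite{ZNG,KD,ITG}
\begin{align}
dW={}&\frac{g^2n_{c0}{\cal A}^2}{2(2\pi)^5\hbar^7}\,\cN\,
\delta(\bp_1-\bp_2-\bp_3)\nonumber\\
&\times\delta(\ve_1-\ve_2-\ve_3)\,d\bp_1d\bp_2d\bp_3 .
\label{dW}
\end{align}
The amplitude is ${\cal A}=2$ for the HF spectrum. For the Bogoliubov spectrum,
with $\rho_i=K_i/\ve_i$, it is
\begin{equation}
{\cal A}=\frac{3\rho_1\rho_2\rho_3+\rho_2+\rho_3-\rho_1}
{2\sqrt{\rho_1\rho_2\rho_3}} .
\label{amp}
\end{equation}
Out of equilibrium, $\cN$ is replaced in $C_{12}$ by
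$(1+f_1)f_2f_3-f_1(1+f_2)(1+f_3)$. Since $f/(1+f)=e^{-\beta(\ve-\phi)}$, this
equals $-\beta\cN\Delta\phi$ to first order, which gives Eq.~(\ref{Cform}).

The momentum integrals can be written as
$8\pi^2\prod_ip_idp_i$ times an average over the orientations of the triangle.
With $gn_{c0}=w$, we find
\begin{equation}
dW=\frac{2am^2}{\pi^2\hbar^5}\,w\,\cK\,\cN\,d\ve_2\,d\ve_3,\qquad
\cK=\frac{{\cal A}^2}{4}\prod_{i=1}^3\frac{dK_i}{d\ve_i},
\label{dW2}
\end{equation}
where $\cK=0$ if the triangle cannot be formed. For the Bogoliubov spectrum it
can always be formed, and $dK/d\ve=\ve/\sqrt{\ve^2+w^2}$. For the HF spectrum,
energy conservation requires $\bp_2\cdot\bp_3=mw$, and hence $4K_2K_3\ge w^2$.
In this case $\cK=1$ for $0<w<w_m$ and zero otherwise, with
\begin{equation}
w_m=\tfrac23\Big(\ve_1-\sqrt{\ve_1^2-3\ve_2\ve_3}\Big).
\label{wm}
\end{equation}

\section{Proof of Eq.~(\ref{gamma})}
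\label{appB}

Here we use real fields. We linearize Eq.~(\ref{cont}), multiply by $\delta w$
and integrate over space. Using $m\partial_t\bv=-\nabla\delta w$, we obtain
\begin{equation}
\frac{dE}{dt}=\int\frac{d\br\,d\bp}{(2\pi\hbar)^3}
\big[\delta w\,\partial_t\delta(\ve_wf)-\delta f\,\bp\cdot\partial_t\bv\big],
\end{equation}
where
\begin{equation}
E=\int_{w_0>0}d\br\,\frac{\delta w^2}{2g}+\int d\br\,\tfrac12mn_0v^2 .
\end{equation}
To lowest order in the cloud, we may use the undamped motion on the right-hand
side and average over a period. We denote this average by
$\langle\cdots\rangle_t$. The term $f^0\delta\ve_w$ is proportional to
$\delta w$ and gives a total time derivative. With $\delta\ve=\ve_w\delta w$
and $\delta f=\beta f^0(1+f^0)(\phi-\delta\ve)$, the rest is
\begin{align}
-\langle dE/dt\rangle_t
&=\big\langle(\phi-\delta\ve,\;\partial_t\delta\ve+\bp\cdot\partial_t\bv)
\big\rangle_t\nonumber\\
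&=\big\langle(\phi,\partial_t\delta\ve)-(\partial_t\phi,\bp\cdot\bv)
\big\rangle_t .
\label{work}
\end{align}
In the second line, we have dropped another total derivative and used the fact
that $\delta\ve$ is even in $\bp$.

We eliminate $\partial_t\phi$ using the kinetic equation. Since $S$ is even in
$\bp$ and collisions conserve momentum,
\begin{equation}
(\partial_t\phi,\bp\cdot\bv)=-(\cL\phi,\bp\cdot\bv)
=-(\phi,\{\ve,\bp\cdot\bv\}).
\end{equation}
Comparing with Eq.~(\ref{lin0}), we see that Eq.~(\ref{work}) equals
$\langle(\phi,\partial_tS)\rangle_t$. Using the kinetic equation once more,
this is $\langle(\phi,C\phi)\rangle_t$.

In terms of complex amplitudes, the power loss is $\frac12(\phi,C\phi)$ and
$E=\frac12\omega^2M$. Setting the loss equal to $2\gamma E$ gives the first
form in Eq.~(\ref{gamma}). The second follows from
$(\phi,C\phi)={\rm Re}\,(\phi,-i\omega S)$ and Eq.~(\ref{lin}).

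\section{Bounce averages}
\label{appC}

In the scaled variables, the action of the normal motion is proportional to
\begin{equation}
J(\ve,\kappa)=\int_0^{\sqrt{\ve-\kappa}}dq_n\,\ell(\ve,\kappa+q_n^2),
\end{equation}
where $\ell(\ve,K)$ is the length of the interval of $w$ in which the energy is
less than $\ve$. For the HF spectrum $\ell=2(\ve-K)$, and for the Bogoliubov
spectrum $\ell=(\ve^2-K^2)/2K+\ve-K$. The average $\overline{\ve_K}$ is the
derivative of the energy with respect to $\kappa$ at fixed action, so that
$b=-\kappa J_\kappa/J_\ve$. The measure $dw\,d{\bf q}$ becomes
$J_\ve\,d\ve\,d\kappa\,d\psi$. We set $\kappa=\ve\cos^2\alpha$, with
$0<\alpha<\pi/2$, and denote averages over $\alpha$ by
$\langle\cdots\rangle_\alpha$.

For the HF spectrum, $J_\ve=2\sqrt\ve\sin\alpha$ and $b=\kappa$. The density of
states is $(8\pi/3)\ve^{3/2}$, and $\alpha$ has the distribution
$3\sin^2\alpha\cos\alpha\,d\alpha$. Hence
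\begin{equation}
[\ve,\ve]=\tfrac{35}2\zeta(\tfrac72),\quad
\langle b/\ve\rangle_\alpha=\tfrac25,\quad
\langle b^2/\ve^2\rangle_\alpha=\tfrac8{35}.
\end{equation}

For the Bogoliubov spectrum, we define $B=\alpha+\sin\alpha\cos\alpha$. The
elementary integrals give $J_\ve=\sqrt\ve\,B/\cos\alpha$ and
\begin{equation}
\frac b\ve=\frac14+\frac{3\cos^3\alpha\sin\alpha}{2B}.
\label{bBog}
\end{equation}
The density of states is $(16\pi/3)\ve^{3/2}$, and $\alpha$ has the
distribution $\frac34B\sin\alpha\,d\alpha$. We find
$[\ve,\ve]=35\zeta(\frac72)$, $\langle b/\ve\rangle_\alpha=\frac25$ and
\begin{equation}
\Big\langle\frac{b^2}{\ve^2}\Big\rangle_\alpha=\frac{11}{80}+\frac{27}{16}
\int_0^{\pi/2}\!d\alpha\,\frac{\cos^6\alpha\sin^3\alpha}{B}\simeq0.192 .
\end{equation}

In both cases $s_0$ is orthogonal to $\ve$, and
\begin{equation}
D_2=\Big\langle\frac{b^2}{\ve^2}\Big\rangle_\alpha[\ve,\ve],\qquad
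D_0=\frac19\Big(D_2-\frac4{25}[\ve,\ve]\Big).
\end{equation}
A Bogoliubov orbit with $\kappa\ll\ve$ penetrates to $w\simeq\ve^2/2\kappa$. It
reaches the bulk when $\cos\alpha\lesssim\lambda$. Since the distribution of
$\alpha$ is finite at $\pi/2$, such orbits make up a fraction of order
$\lambda$ of the total.

\section{Collisionless coefficients}
\label{appD}

For the HF spectrum, $s_0$ and $s_2$ are quadratic in the momentum, apart from
a multiple of $\ve$. With the third axis along $\bn$, we have
$\Delta s_j=\bp_2\cdot Z_j\bp_3/m$, where
$Z_0=\frac13{\rm diag}(1,1,0)$ and $Z_2=\sqrt2\,{\rm diag}(1,-1,0)$. For a
symmetric matrix $Z$ with traceless part $\hat Z$, the average over
orientations at $\bp_2\cdot\bp_3=mw$ is
\begin{equation}
\Big\langle\Big(\frac{\bp_2\cdot Z\bp_3}{m}\Big)^2\Big\rangle
=\frac{(\tr Z)^2w^2}{9}+\frac{\tr\hat Z^2}{5}\Big(2K_2K_3+\frac{w^2}6\Big).
\end{equation}
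Therefore
\begin{align}
\langle(\Delta s_0)^2\rangle&=(4K_2K_3+7w^2)/135,\nonumber\\
\langle(\Delta s_2)^2\rangle&=2(12K_2K_3+w^2)/15 .
\end{align}
Equation~(\ref{wm}) implies $\ve_1w_m=\ve_2\ve_3+\frac34w_m^2$. With
$K_i=\ve_i-w$, this gives
$\int_0^{w_m}wK_2K_3\,dw=\frac16\ve_2\ve_3w_m^2$. Equations~(\ref{c}) and
(\ref{T3}) now follow, with
\begin{equation}
(I_0,I_1,I_2)=\int_0^\infty\!d\ve_2\,d\ve_3\,\cN\,
\big(w_m^2,\;\ve_2\ve_3w_m^2,\;w_m^4\big).
\label{I}
\end{equation}

To evaluate these integrals, we set $\ve_{2,3}=\ve_1t_\pm$ with
$t_\pm=(1\pm y)/2$. Then $w_m=\ve_1z$, where $z=(2-\sqrt{1+3y^2})/3$. We expand
$\cN=f_1^0(1+f_1^0)(1+f_2^0+f_3^0)$ in exponentials and integrate over
$\ve_1$. The result is
\begin{equation}
(I_0,I_1,I_2)=\int_0^1dy\,\big(z^2V_2,\;t_+t_-z^2V_4,\;z^4V_4\big),
\label{I1d}
\end{equation}
where
\begin{equation}
V_d=(d+1)!\Big[\zeta(d+1)+\sum_\pm\sum_{j,k\ge1}\frac{j}{(j+kt_\pm)^{d+2}}\Big].
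\end{equation}
The integrands are smooth enough to be summed by hand from the values in
Table~\ref{tab2}. We use the trapezoidal rule, with the Euler-Maclaurin
correction for the slope $-\zeta(2)$ of the first integrand at $y=1$. This
gives $I_0\simeq0.95$, $I_1\simeq1.97$ and $I_2\simeq0.72$.

\begin{table}
\caption{The three integrands in Eq.~(\ref{I1d}).}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$y$ & 0 & 0.2 & 0.4 & 0.6 & 0.8 & 1\\
\hline
$z^2V_2$ & 1.68 & 1.54 & 1.20 & 0.77 & 0.36 & 0\\
$t_+t_-z^2V_4$ & 4.31 & 3.76 & 2.48 & 1.16 & 0.28 & 0\\
$z^4V_4$ & 1.92 & 1.54 & 0.80 & 0.25 & 0.03 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the Bogoliubov spectrum, Eq.~(\ref{bBog}) shows that $|\Delta s_j|$ is at
most a constant times $\ve_1$. The ratio $\rho=K/\ve$ is an increasing, concave
function of $\ve$ that vanishes at zero. Thus
$0\le\rho_2+\rho_3-\rho_1\le\min(\rho_2,\rho_3)$, and Eq.~(\ref{amp}) gives
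${\cal A}\le\frac32+\frac12\rho_1^{-1/2}$. Since
$dK/d\ve=2\rho/(1+\rho^2)$, it follows that
\begin{equation}
\cK\le2\min(1,\ve_2/w)\min(1,\ve_3/w).
\end{equation}
This makes Eq.~(\ref{Chat}) converge at small energies and small $w$. At large
$w$, we have $\cK\simeq\frac9{32}(\ve_1\ve_2\ve_3)^2/w^6$, so the integrand
falls off as $w^{-5}$. The coefficients $c_j$ are therefore finite, and are
dominated by the layer.

To see that they are positive, consider $w\to0^+$, where $\bp_2$ and $\bp_3$
are perpendicular. If $\bp_2$ is normal to the surface and $\bp_3$ is
tangential, Eq.~(\ref{bBog}) gives
\begin{equation}
\Delta b=\tfrac34\ve_3\,\frac{\sin\alpha_1\cos\alpha_1-\alpha_1}
{\sin\alpha_1\cos\alpha_1+\alpha_1}\ne0 .
\end{equation}
If both are tangential, with $\psi=\pm\pi/4$, then
$\Delta s_2=\sqrt2\,p_2p_3/m\ne0$. By continuity, each $\Delta s_j$ is nonzero
on a set of collisions of positive measure, and hence $c_j>0$.

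\begin{thebibliography}{99}

\bibitem{ZNG} E. Zaremba, T. Nikuni, and A. Griffin, J. Low Temp. Phys.
{\bf 116}, 277 (1999).

\bibitem{WG1} J. E. Williams and A. Griffin, Phys. Rev. A {\bf 63}, 023612
(2001); cond-mat/0003481.

\bibitem{WG2} J. E. Williams and A. Griffin, Phys. Rev. A {\bf 64}, 013606
(2001); cond-mat/0009021.

\bibitem{AlKhawaja} U. Al Khawaja and H. T. C. Stoof, Phys. Rev. A {\bf 62},
053602 (2000).

\bibitem{Nikuni} T. Nikuni, Phys. Rev. A {\bf 65}, 033611 (2002).

\bibitem{JZ} B. Jackson and E. Zaremba, Phys. Rev. A {\bf 66}, 033606 (2002).

\bibitem{FMS} P. O. Fedichev, A. E. Muryshev, and G. V. Shlyapnikov,
cond-mat/9911238.

\bibitem{NG} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 69}, 023604 (2004).

\bibitem{FSW} P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Phys.
Rev. Lett. {\bf 80}, 2269 (1998); P. O. Fedichev and G. V. Shlyapnikov, Phys.
Rev. A {\bf 58}, 3146 (1998).

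\bibitem{Giorgini} S. Giorgini, Phys. Rev. A {\bf 61}, 063615 (2000).

\bibitem{JZ2} B. Jackson and E. Zaremba, New J. Phys. {\bf 5}, 88 (2003).

\bibitem{PS} L. P. Pitaevskii and S. Stringari, Phys. Lett. A {\bf 235}, 398
(1997).

\bibitem{DP} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701.

\bibitem{GPS} S. Giorgini, L. P. Pitaevskii, and S. Stringari, J. Low Temp.
Phys. {\bf 109}, 309 (1997).

\bibitem{Dalfovo} F. Dalfovo, S. Giorgini, M. Guilleumas, L. Pitaevskii, and
S. Stringari, Phys. Rev. A {\bf 56}, 3840 (1997).

\bibitem{KD} T. R. Kirkpatrick and J. R. Dorfman, J. Low Temp. Phys. {\bf 58},
301 (1985).

\bibitem{ITG} M. Imamovi\'c-Tomasovi\'c and A. Griffin, J. Low Temp. Phys.
{\bf 122}, 617 (2001); cond-mat/0010107.

\bibitem{Khalatnikov} I. M. Khalatnikov, {\it An Introduction to the Theory of
Superfluidity} (Benjamin, New York, 1965).

\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. {\bf 77}, 2360 (1996).

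\bibitem{Ohberg} P. \"Ohberg {\it et al.}, Phys. Rev. A {\bf 56}, R3346 (1997).

\bibitem{Fliesser} M. Fliesser, A. Csord\'as, R. Graham, and P. Sz\'epfalusy,
Phys. Rev. A {\bf 56}, 4879 (1997); M. Fliesser and R. Graham,
cond-mat/9806115.

\bibitem{Helander} P. Helander and D. J. Sigmar, {\it Collisional Transport in
Magnetized Plasmas} (Cambridge University Press, Cambridge, 2002).

\bibitem{Akhiezer} A. Akhiezer, J. Phys. (USSR) {\bf 1}, 277 (1939).

\bibitem{Scriven} L. E. Scriven, Chem. Eng. Sci. {\bf 12}, 98 (1960).

\end{thebibliography}

\end{document}
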